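\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
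\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Parabolic subalgebras of locally finite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a locally finite complex Lie algebra of at most countable dimension, and call a subalgebra parabolic if it contains a maximal locally solvable subalgebra. For splittable finitary $\fg$, Dan-Cohen and Penkov obtained all parabolic subalgebras by imposing trace conditions on stabilizers of generalized flags. We determine the exact range of validity of their theorem. We extend the classification to every $\fg$ whose commutator subalgebra is finitary modulo the locally solvable radical, and we prove that every other $\fg$ has a parabolic subalgebra $\fp$ for which $N_\fg(\fp)/\fp$ is not abelian. We also find the parabolic ideals of an arbitrary $\fg$.

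If $\fg$ is simple and not finitary, we show that $\fg$ itself embeds into $N_\fg(\fp)/\fp$ for some parabolic subalgebra $\fp$. The lattice of all subalgebras of $\fg$ then occurs as an interval of parabolic subalgebras.
\end{abstract}

\section{Introduction}

This paper concerns locally finite complex Lie algebras of at most countable dimension. As usual, the Borel subalgebras are the maximal locally solvable subalgebras, and the parabolic subalgebras are those which contain one of them. The Borel subalgebras of $\fgl_\infty$, $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$ were found in \cite{DiP2} and \cite{D}. Dan-Cohen and Penkov \cite{DP} then classified the parabolic subalgebras of these four Lie algebras, and of all splittable subalgebras of $\fgl_\infty$. By their theorem, the normalizer of a parabolic subalgebra $\fp$ is a stabilizer of taut couples of generalized flags, and $\fp$ is cut out of its normalizer by trace conditions. In particular $N_\fg(\fp)/\fp$ is abelian. Later papers treat real forms \cite{DPW} and Levi components \cite{DP2}, again for finitary Lie algebras. Beyond the finitary class much less is known. Borel subalgebras were realized as stabilizers of generalized flags by Dan-Cohen \cite{D} for root-reductive Lie algebras, and by Hennig \cite{He} in any faithful integrable module. Fresse and Penkov \cite{FP} studied those parabolic subgroups of diagonal ind-groups which are direct limits of parabolic subgroups.

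We find exactly how far the theorem of \cite{DP} extends. In the following outline, $\fr_\fg$ denotes the locally solvable radical of $\fg$.

Our starting point is an example of Dimitrov and Penkov \cite{DiP2}, which shows that the ideal $\fsl_\infty$ is parabolic in $\fgl_\infty$. In Section~\ref{secideals} we prove that this is a general phenomenon: if $\fr_\fg=0$, an ideal of $\fg$ is parabolic precisely when its centralizer is zero. The proof uses no flags. We build a Borel subalgebra in finite-dimensional steps, each of which prevents some unwanted elements from ever being added. The same method underlies the rest of the paper.

The next result is the classification of parabolic subalgebras under the sole assumption that $\fg/\fr_\fg$ has finitary commutator subalgebra (Theorem~\ref{classification}). They are the subspaces $\fp$ with
$$\fr_{\fp_+}+[\fp_+,\fp_+]\subset\fp\subset\fp_+,$$
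where $\fp_+$ is the stabilizer of a system of taut couples. This covers all finitary Lie algebras, splittable or not, and all root-reductive Lie algebras. The case of a simple finitary Lie algebra is taken from \cite{DP} and is used in the proof.

We then turn to simple Lie algebras which are not finitary, such as $\fsl(2^\infty)=\varinjlim\fsl_{2^n}$. Every such $\fg$ has parabolic subalgebras $\fp\subset\fq$, with $\fp$ an ideal of $\fq$, such that $\fq/\fp\cong\fg$ (Theorem~\ref{universal}). A description of the parabolic subalgebras of $\fg$ would therefore include a description of all its subalgebras. Any finite-dimensional Lie algebra can also be obtained as $\fq/\fp$. The statement and the inductive scheme of its proof are modelled on Glimm's theorem on subquotients of $C^*$-algebras which are not of type I \cite{G}.

In the last section these results are combined into the main theorem, Theorem~\ref{main}: the quotient $N_\fg(\fp)/\fp$ is abelian for all parabolic subalgebras $\fp$ if and only if $\fg/\fr_\fg$ has finitary commutator subalgebra. Thus the hypothesis of our classification is necessary as well as sufficient.

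\section{Preliminaries on locally finite Lie algebras}

We work over $\C$. Unless the contrary is stated, Lie algebras are locally finite and of at most countable dimension. Thus a Lie algebra $\fg$ has an exhaustion $\fg_1\subset\fg_2\subset\cdots$ by finite-dimensional subalgebras. We write $N_\fg(\fa)$ and $\fz_\fg(\fa)$ for normalizers and centralizers. We often use the Levi--Malcev theorem, by which a semisimple subalgebra of a finite-dimensional Lie algebra lies in a Levi subalgebra.

A Lie algebra is \emph{finitary} if it embeds into $\fgl_\infty$. A simple Lie algebra which acts faithfully by operators of finite rank on some vector space is finite dimensional or isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$ \cite{Ba2}. Every simple Lie algebra is \emph{locally perfect}, that is, exhausted by finite-dimensional perfect subalgebras \cite{BhS}. In particular it contains a copy of $\fsl_2$.

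The largest locally solvable ideal of $\fg$ is denoted by $\fr_\fg$. Among locally finite Lie algebras, local solvability is preserved by extensions. Hence $\fg/\fr_\fg$ has zero radical, and a Borel subalgebra contains every locally solvable subalgebra which it normalizes. In particular, the parabolic subalgebras of $\fg$ are the preimages of those of $\fg/\fr_\fg$.

\begin{lemma}\label{radical}
Let $\fri$ be an ideal of $\fg$.
\begin{enumerate}
\item An element $X$ lies in $\fr_\fg$ if and only if $X\in\fr_\ff$ for every finite-dimensional subalgebra $\ff$ containing $X$.
\item One has $\fr_\fri=\fri\cap\fr_\fg$.
\item Every perfect ideal of $\fri$ is an ideal of $\fg$.
\item If $\fr_\fg=0$ and $\fri$ is a minimal ideal, then $\fri$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\in\fr_\ff$ for all $\ff\ni X$, then the ideal generated by $X$ is a directed union of solvable subalgebras. The converse is clear, so (1) holds. Part (2) follows from (1) and the inclusion $\fr_{\fri\cap\ff}\subset\fr_\ff$. For a perfect ideal $\fj$ of $\fri$ one has $[\fg,\fj]\subset[[\fg,\fj],\fj]\subset[\fri,\fj]\subset\fj$, which is (3). In (4), a nonzero ideal of $\fri$ is not locally solvable by (2), so it contains a copy of $\fsl_2$. This copy generates a perfect ideal of $\fri$, which equals $\fri$ by (3).
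\end{proof}

For a locally solvable subalgebra $\fa\subset\fg$ and a finite-dimensional subspace $E\subset\fg$, set
$$E(\fa):=\Span\{X\in E\colon \fa\text{ and }X\text{ generate a locally solvable subalgebra}\}.$$
This space decreases as $\fa$ increases, and it contains $\fb\cap E$ for every Borel subalgebra $\fb\supset\fa$. To bound it we use the following consequence of Lie's theorem: if operators $X$, $Y$ on a finite-dimensional space generate a solvable Lie algebra and $Y$ is nilpotent, then
\begin{equation}\label{lie}
\tr(XY)=0.
\end{equation}

\begin{lemma}\label{criterion}
Let $\fp\subset\fg$ be a subspace, and let $\cA$ be a nonempty set of locally solvable subalgebras. Suppose that for every $\fa\in\cA$ and every finite-dimensional subspace $E\not\subset\fp$ there is $\fa'\in\cA$ with $\fa\subset\fa'$ and $E(\fa')\neq E$. Then $\fp$ contains a Borel subalgebra of $\fg$.
\end{lemma}

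\begin{proof}
Given $\fa\in\cA$ and $n$, start with $E=\fg_n$, and replace $(\fa,E)$ by $(\fa',E(\fa'))$ as long as $E\not\subset\fp$. Since $\dim E$ drops, the process stops. It yields a member of $\cA$ containing $\fa$ such that every Borel subalgebra containing it meets $\fg_n$ inside $\fp$. Doing this for $n=1,2,\ldots$ in turn gives an increasing sequence in $\cA$. Its union is locally solvable, and any Borel subalgebra containing the union lies in $\fp$.
\end{proof}

\section{Parabolic ideals}\label{secideals}

We begin with a finite-dimensional lemma. Its proof adapts the standard argument for the connectedness of Springer fibers.

\begin{lemma}\label{gallery}
Let $\fl\subset\fm$ be finite-dimensional semisimple Lie algebras, and let $\fn\subset\fl$ be a subalgebra consisting of nilpotent elements. If $X$ lies in every Borel subalgebra of $\fm$ containing $\fn$, then $X\in[\fl,\fm]$.
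\end{lemma}

\begin{proof}
The space $[\fl,\fm]$ is the orthogonal complement of $\fz_\fm(\fl)$ for the Killing form $\kappa$ of $\fm$. As $\fz_\fm(\fl)$ is reductive in $\fm$, it is spanned by semisimple elements. So it suffices to show that $\kappa(X,Z)=0$ for each semisimple $Z\in\fz_\fm(\fl)$.

Choose a Borel subalgebra $\fb_0\supset\fn$ of $\fz_\fm(Z)$ and a Cartan subalgebra $\fh\subset\fb_0$. Then $Z\in\fh$ and $\fn\subset[\fb_0,\fb_0]$. Order $\C=\mathbb{R}^2$ lexicographically, and let $\Delta$ be the set of roots $\alpha$ of $\fm$ with $\alpha(Z)>0$. The Borel subalgebras $\fb^\pm:=\fb_0\oplus\bigoplus_{\alpha\in\Delta}\fm^{\pm\alpha}$ are joined by a minimal gallery of Borel subalgebras containing $\fb_0$. This gallery crosses the wall of each $\alpha\in\Delta$, so $\alpha$ is a simple root of some Borel subalgebra $\fb\supset\fb_0$.

The nilradical of the parabolic subalgebra $\fb\oplus\fm^{-\alpha}$ contains $\fn$. Hence $X$ lies in all Borel subalgebras of $\fb\oplus\fm^{-\alpha}$, and therefore in its radical. The $\fh$-component $H$ of $X$ thus satisfies $\alpha(H)=0$. We obtain $\kappa(X,Z)=2\sum_{\alpha\in\Delta}\alpha(H)\alpha(Z)=0$.
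\end{proof}

For a Lie algebra $\fri$, let $\cN(\fri)$ be the set of subalgebras which consist of nilpotent elements of some finite-dimensional semisimple subalgebra of $\fri$. It contains the zero subalgebra.

\begin{prop}\label{idealstep}
Suppose $\fr_\fg=0$, and let $\fri$ be an ideal with $\fz_\fg(\fri)=0$. For every $\fn\in\cN(\fri)$ and every finite-dimensional subspace $E\not\subset\fri$ there is $\fn'\in\cN(\fri)$ with $\fn\subset\fn'$ and $E(\fn')\neq E$.
\end{prop}

\begin{proof}
Let $\fn$ consist of nilpotent elements of the finite-dimensional semisimple subalgebra $\fl\subset\fri$, and fix $X\in E\setminus\fri$. Write $X=X_0+X_1$ with $X_0\in\fz_\fg(\fl)$ and $X_1\in[\fl,\fg]\subset\fri$. Then $X_0\neq0$, so $[X_0,Y]\neq0$ for some $Y\in\fri$. By Lemma~\ref{radical} (1), there is a finite-dimensional subalgebra $\ff$ containing $E$, $\fl$, $X_0$, and $Y$ such that $[X_0,Y]\notin\fr_\ff$. Note that $X_1\in[\fl,\ff]$.

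Let $\fm\supset\fl$ be a Levi subalgebra of $\fri\cap\ff$. It maps isomorphically onto the image of $\fri\cap\ff$ in $\ff/\fr_\ff$, which is a direct summand. Projecting onto this summand gives a homomorphism $\pi\colon\ff\to\fm$ which is the identity on $\fm$ and does not annihilate $[X_0,Y]$. Hence $\pi(X_0)$ is a nonzero element of $\fz_\fm(\fl)$, and $\pi(X)\notin[\fl,\fm]$.

By Lemma~\ref{gallery}, some Borel subalgebra $\fb\supset\fn$ of $\fm$ does not contain $\pi(X)$. Put $\fn':=[\fb,\fb]\supset\fn$. Every solvable subalgebra of $\fm$ containing $\fn'$ lies in $\fb$. Thus $E(\fn')\subset\pi^{-1}(\fb)$, and $X\notin E(\fn')$.
\end{proof}

\begin{thm}\label{ideals}
An ideal $\fri$ of a Lie algebra $\fg$ is parabolic if and only if it contains $\fr_\fg$ and the centralizer of $\fri/\fr_\fg$ in $\fg/\fr_\fg$ is zero.
\end{thm}

\begin{proof}
We may assume $\fr_\fg=0$. Sufficiency follows from Proposition~\ref{idealstep} and Lemma~\ref{criterion}. Conversely, suppose $\fri$ contains a Borel subalgebra $\fb$. Any element commuting with $\fb$ lies in $\fb$. Hence $\fz_\fg(\fri)\subset\fri$, so $\fz_\fg(\fri)$ is an abelian ideal and must vanish.
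\end{proof}

The restriction to countable dimension cannot be dropped here. Consider the Lie algebra of all operators of finite rank on an infinite-dimensional space. Each of its Borel subalgebras is the stabilizer of a maximal generalized flag \cite{He}, and so contains a projection of rank one. Hence the ideal of traceless operators is not parabolic.

\section{Taut couples and derivations}

In this section $V$ and $V_*$ are spaces of countably infinite dimension with a nondegenerate pairing, and $\fs$ is one of the subalgebras $\fsl(V,V_*)$, $\fso(V)$, $\fsp(V)$ of $\fgl(V,V_*)=V\otimes V_*$. In the last two cases $V_*=V$, and we put $\theta(Y):=Y-Y^*$, where $Y^*$ is the adjoint of $Y$. In the first case we put $\theta(Y):=Y$.

The following terminology is that of \cite{DP}. The \emph{closure} of a subspace $F$ is $\overline F:=F^{\perp\perp}$. A subspace which contains a closed subspace of finite codimension is closed. A \emph{pair} in a chain of subspaces consists of consecutive members $F'\subsetneq F''$, called its predecessor and its successor. The chain is a \emph{generalized flag} if every member belongs to a pair and every nonzero vector lies in $F''\setminus F'$ for some pair. Each nonzero member is then a union of successors. A generalized flag is \emph{semiclosed} if $\overline{F'}\in\{F',F''\}$ for all pairs. Semiclosed generalized flags $\fF$ in $V$ and $\fG$ in $V_*$ form a \emph{taut couple} if the stabilizer in $\fgl(V,V_*)$ of either one preserves the orthogonal complements of the members of the other. For $\fso(V)$ and $\fsp(V)$ we admit only couples with $\fG=\fF$.

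The next theorem collects Propositions 3.4, 3.6, 6.1, 6.2 and Theorems 5.6, 6.6 of \cite{DP}. The uniqueness assertion for $\fso(V)$ is given as corrected in \cite[Theorem 2.8]{DPW}.

\begin{thm}\label{known}
Let $\fq$ be the stabilizer in $\fs$ of a taut couple $\fF$, $\fG$.
\begin{enumerate}
\item The pairs with closed predecessor in $\fF$ and in $\fG$ can be indexed by one set $C$ so that $G'_\gamma=(F''_\gamma)^\perp$ and $F'_\gamma=(G''_\gamma)^\perp$. There are decompositions $F''_\gamma=F'_\gamma\oplus V_\gamma$ and $G''_\gamma=G'_\gamma\oplus(V_\gamma)_*$ with $\langle V_\gamma,(V_\eta)_*\rangle=0$ for $\gamma\neq\eta$. For $\fso(V)$ and $\fsp(V)$, the spaces $V_\gamma$, $(V_\gamma)_*$ either coincide, or are isotropic and occur in the opposite order for another element of $C$.
\item For all successors $F\in\fF$ and $G\in\fG$, the spaces $\theta(F\otimes F^\perp)$ and $\theta(G^\perp\otimes G)$ lie in $\fr_\fq$ and consist of nilpotent operators.
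\item The commutator subalgebra $\fl$ of $\sum_{\gamma\in C}\theta(V_\gamma\otimes(V_\gamma)_*)$ lies in $\fq$ and is a direct sum of classical simple finitary Lie algebras. The subalgebra $\fq_-:=\fr_\fq+\fl$ consists of the elements of $\fq$ which have trace zero on all infinite-dimensional quotients $F''_\gamma/F'_\gamma$, $\gamma\in C$.
\item Every subspace between $\fq_-$ and $\fq$ is a parabolic subalgebra of $\fs$ with normalizer $\fq$, and every parabolic subalgebra arises in this way from some taut couple. At most three taut couples have stabilizer $\fq$, and only one does unless $\fs=\fso(V)$.
\end{enumerate}
\end{thm}

In \cite{DP}, the subalgebra $\fq_-$ is defined by the trace conditions. Its equality with $\fr_\fq+\fl$ is read off from the decomposition, given there, of $\fq$ into its linear nilradical and $\fs\cap\sum_\gamma\theta(V_\gamma\otimes(V_\gamma)_*)$.

Suppose now that $\fs$ is an ideal of a Lie algebra $\fg$. By the description of the derivations of $\fs$ in \cite{N}, each $X\in\fg$ acts on $\fs$ as the commutator with an operator $\hat X$ on $V$ which has an adjoint on $V_*$. For $\fsl(V,V_*)$ this operator is unique up to adding a scalar. For $\fso(V)$ and $\fsp(V)$ we take it to be skew, and it is then unique. Let $\hat X$ act on $V_*$ as the negative of its adjoint. For a subalgebra $\fa\subset\fg$, let $\hat\fa$ be the Lie algebra of all such operators $\hat X$ with $X\in\fa$.

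\begin{lemma}\label{lifts}
Let $X,Y\in\fg$.
\begin{enumerate}
\item Every finitely generated subalgebra of $\hat\fg$ is finite dimensional and acts locally finitely on $V$ and $V_*$.
\item If $Y\in\fs$ is a nilpotent operator and $X$, $Y$ generate a solvable subalgebra, then $\tr(\hat XY)=0$.
\item If $[\hat X,\hat Y]=Z+c\cdot\mathrm{id}$ with $Z$ of finite rank, then $c=0$, and $Z$ has trace zero on every subquotient of $V$ invariant under $\hat X$ and $\hat Y$.
\item The element $X$ normalizes the stabilizer $\fq\subset\fs$ of a taut couple $\fF$, $\fG$ if and only if $\hat X$ preserves all members of $\fF$ and $\fG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra $\hat\fg$ is a central extension of a quotient of $\fg$ with kernel of dimension at most one, so it is locally finite. Let $\ff\subset\hat\fg$ be a finite-dimensional subalgebra. Then $\fs$ is a union of finite-dimensional $\ff$-stable subspaces $M$. The spaces $MV$ are finite dimensional and $\ff$-stable, and they exhaust $V$. The same holds for $V_*$, which proves (1).

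For (2), apply \eqref{lie} on a finite-dimensional invariant subspace containing $YV$. For (3), note that $0=\tr\,Z+c\dim U$ for every finite-dimensional invariant subspace $U\supset ZV$. Hence $c=0$, and the same computation in a subquotient gives the assertion about traces.

In (4), sufficiency is clear. If $X$ normalizes $\fq$, then the operators $\exp(t\hat X)$, $t\in\C$, permute the finitely many taut couples with stabilizer $\fq$. As the group $\C$ is divisible, they map $\fF$ to itself. For any finite-dimensional $\hat X$-stable $U\subset V$, they therefore permute the chain $\{F\cap U\colon F\in\fF\}$. They fix each of its members, because these have distinct dimensions. Thus $\hat XF\subset F$ for $F\in\fF$, and likewise for $\fG$.
\end{proof}

The use of a maximal chain of closed stable subspaces in the next proof follows \cite{D}.

\begin{lemma}\label{borel}
If $[\hat\fg,\hat\fg]$ consists of operators of finite rank, then every Borel subalgebra $\fb$ of $\fg$ contains a Borel subalgebra of $\fs$.
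\end{lemma}

\begin{proof}
Call a subspace of $V$ admissible if it is closed and, for $\fso(V)$ and $\fsp(V)$, isotropic. Let $\cC$ be maximal among the chains of $\hat\fb$-stable admissible subspaces. It suffices to show that $\cC$ is maximal among all chains of admissible subspaces. Indeed, the generalized flag attached to $\cC$ is then a maximal closed (isotropic) generalized flag with the same stabilizer, and the stabilizer in $\fs$ of such a flag is a Borel subalgebra \cite[Theorems 4.3, 4.10, 4.16]{D}. It is normalized by $\fb$, so it lies in $\fb$.

The chain $\cC$ contains the intersection and the closure of the union of each of its nonempty subsets. If it can be enlarged, one of two cases therefore occurs.
\begin{itemize}
\item[(a)] There is a pair $F'\subset F''$ in $\cC$ with $\dim F''/F'>1$. We put $U:=F''/F'$, paired with $(F')^\perp/(F'')^\perp$.
\item[(b)] The Lie algebra $\fs$ is $\fso(V)$ or $\fsp(V)$, and the largest member $F$ of $\cC$ satisfies $\dim F^\perp/F>1$. We put $U:=F^\perp/F$, paired with itself.
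\end{itemize}
We reach a contradiction by finding a nonzero proper closed $\hat\fb$-stable subspace of $U$, isotropic in case (b).

Let $B\subset\End U$ be the unital algebra generated by $\hat\fb$, and let $J$ be its ideal generated by $[\hat\fb,\hat\fb]$. Elements of $B$ have adjoints, so their kernels are closed and closures of stable subspaces are stable. Elements of $J$ have finite rank, and they are nilpotent by Lemma~\ref{lifts} (1) and Lie's theorem.

Suppose $J\neq0$, and take $0\neq A\in J$ of minimal rank. For $T\in B$, the operator $AT$ is nilpotent and preserves $AU$. So $ATA$ has smaller rank than $A$, and vanishes. Thus the ideal $I:=BAB$ has square zero. In case (b), $B$ is stable under taking adjoints. Replacing $I$ by $I^*I\subset I$ if the latter is nonzero, we may then assume also that $I^*I=0$. The closure of $IU$ is now as required, since $I$ annihilates it.

Suppose $J=0$, so that $\hat\fb$ acts by commuting locally finite operators. If all are scalar, take any line, isotropic in case (b). Otherwise let $A\in\hat\fb$ act as a nonscalar operator. In case (a), take an eigenspace of $A$. In case (b), take an eigenspace with nonzero eigenvalue if there is one. If there is none, $A$ is locally nilpotent, and we take the closure of $AU\cap\ker A$.
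\end{proof}

\section{Parabolic subalgebras of Lie algebras with finitary commutator subalgebra}

We need one more lemma before stating the classification.

\begin{lemma}\label{directsum}
If $\fr_\fg=0$ and $[\fg,\fg]$ is finitary, then $[\fg,\fg]$ is a direct sum of simple finitary ideals of $\fg$.
\end{lemma}

\begin{proof}
Put $\fd:=[\fg,\fg]$, so that $\fr_\fd=0$. For a finitary Lie algebra $\fd$ with zero radical, the following facts are known. First, $[\fd,\fd]$ is a direct sum of simple finitary Lie algebras $\fs_i$ \cite[Theorems 4.2, 4.3, Corollary 4.4]{DP}. Second, $\fd$ embeds into a direct sum $\bigoplus_\gamma\fgl(U_\gamma,(U_\gamma)_*)$ and acts irreducibly on all $U_\gamma$ and $(U_\gamma)_*$ \cite[Proposition 3.6, Theorem 3.7]{DP}. Third, its image in an infinite-dimensional summand is the whole summand, or its special linear subalgebra, or $\fso(U_\gamma)$, or $\fsp(U_\gamma)$ \cite[Theorem 1.3]{BaS}.

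The $\fs_i$ are ideals of $\fg$ by Lemma~\ref{radical} (3), and only finitely many of them act nontrivially on a given $U_\gamma$. Hence a commutator $Z=[X,Y]$ of elements of $\fg$ commutes with almost all $\fs_i$. On an infinite-dimensional $\fs_i$ it acts through an operator of finite rank on a natural module $U_\gamma$. This operator is traceless by Lemma~\ref{lifts} (3), so it belongs to $\fs_i$. Thus $Z$ induces an inner derivation of $[\fd,\fd]$. The centralizer of $[\fd,\fd]$ in $\fg$ meets $[\fd,\fd]$ trivially, so it is a solvable ideal and vanishes. Therefore $Z\in[\fd,\fd]$.
\end{proof}

Assume that $\fg/\fr_\fg$ has finitary commutator subalgebra, and write the latter as $\bigoplus_i\fs_i$. A \emph{taut system} consists of a parabolic subalgebra $\fq_i$ of each finite-dimensional $\fs_i$, together with a taut couple, with stabilizer $\fq_i\subset\fs_i$, for each infinite-dimensional $\fs_i$. We set
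$$\fp_+:=\{X\in\fg\colon[X,\fq_i]\subset\fq_i\text{ for all }i\},\qquad \fp_-:=\fr_{\fp_+}+[\fp_+,\fp_+].$$
By Lemma~\ref{lifts} (4), the condition imposed on $X$ by an infinite-dimensional $\fs_i$ is that $\hat X$ stabilize the corresponding couple.

As in \cite{DP}, $\fg$ is \emph{locally reductive} if it has an exhaustion in which each $\fg_n$ is reductive in $\fg_{n+1}$. A subalgebra of such a $\fg$ is \emph{splittable} if it contains the Jordan components of its elements.

\begin{thm}\label{classification}
Suppose that $\fg/\fr_\fg$ has finitary commutator subalgebra.
\begin{enumerate}
\item The parabolic subalgebras of $\fg$ are exactly the subspaces $\fp$ which satisfy $\fp_-\subset\fp\subset\fp_+$ for some taut system.
\item For such $\fp$, the following hold.
\begin{enumerate}
\item The subalgebras $\fq_i$ are determined by $\fp$.
\item $N_\fg(\fp)=N_\fg(\fp_-)=N_\fg(\fp_+)=\fp_+$, and $\fr_\fp=\fr_{\fp_+}$.
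\item If $\fg$ is locally reductive, then $\fp$ is splittable.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We compute modulo $\fr_\fg$, and so assume $\fr_\fg=0$. Fix a taut system. Let $\fl_i\subset\fq_i$ be as in Theorem~\ref{known} (3) if $\fs_i$ is infinite dimensional, and a Levi subalgebra of $\fq_i$ otherwise. Put $(\fq_i)_-:=\fr_{\fq_i}+\fl_i$, $\fl:=\bigoplus_i\fl_i$, and $\fr:=\fr_{\fp_+}$. We first show that
\begin{equation}\label{pminus}
\fp_-=\fr\oplus\fl
\end{equation}
as vector spaces. Each $\fq_i$ is self-normalizing in $\fs_i$, so $\fp_+\cap[\fg,\fg]=\bigoplus_i\fq_i$. As $\fq_i$ is an ideal of $\fp_+$, we have $\fr_{\fq_i}\subset\fr$. For $X,Y\in\fp_+$, the component of $[X,Y]$ in $\fs_i$ lies in $(\fq_i)_-$ by Lemma~\ref{lifts} (3), (4). Hence $[\fp_+,\fp_+]\subset\fr+\fl$. Since $\fl$ is a direct sum of simple Lie algebras, \eqref{pminus} follows.

The ideal $\fp_-/\fr\cong\fl$ of $\fp_+/\fr$ has zero center and contains the commutator subalgebra. Its centralizer is therefore an abelian ideal of $\fp_+/\fr$, and is zero.

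We now prove that $\fp_-$ contains a Borel subalgebra of $\fg$, by applying Lemma~\ref{criterion} to $\cA:=\{\fr+\fn\colon\fn\in\cN(\fl)\}$. Fix $\fn\in\cN(\fl)$ and a finite-dimensional subspace $E\not\subset\fp_-$. If $E\subset\fp_+$, the required extension of $\fn$ is given by Proposition~\ref{idealstep} for $\fp_+/\fr$. Otherwise some $X\in E$ fails to normalize some $\fq_i$. If $\fs_i$ is finite dimensional, then $\tr_{\fs_i}(\ad X\ad Y)\neq0$ for some $Y$ in the nilradical of $\fq_i$, and $X\notin E(\fr+\fn)$ by \eqref{lie}.

Let $\fs_i$ be infinite dimensional, with the notation of Theorem~\ref{known}. By Lemma~\ref{lifts} (2), it is enough to find $\fn'\supset\fn$ in $\cN(\fl)$ and a nilpotent $Y\in\fs_i\cap(\fr+\fn')$ with $\tr(\hat XY)\neq0$. By Lemma~\ref{lifts} (4) and the symmetry between $V$ and $V_*$, we may assume that $\hat X$ does not preserve some successor in $\fF$. If $\hat XF\not\subset\overline F$ for a successor $F$, choose $v\in F$ and $w\in F^\perp$ with $\langle\hat Xv,w\rangle\neq0$. Then $Y:=\theta(v\otimes w)\in\fr$ and $\fn':=\fn$ will do.

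So suppose $\hat XF\subset\overline F$ for all successors $F$. Then $\hat X$ preserves all closed members of $\fF$. A successor which is not preserved is not closed, so it is $F''_\gamma$ for some $\gamma\in C$ with $\dim V_\gamma=\infty$. Choose $v\in V_\gamma$ with $\hat Xv\notin F''_\gamma$. Let $\fn$ act through its projection to $\fl_i$, and set
$$U:=\C v+\fn V_\gamma\subset V_\gamma,\qquad W:=U^\perp\cap(V_\gamma)_*.$$
The space $U$ is finite dimensional and $\fn$-stable, and $\fn W=0$. If $\langle\hat Xv,W\rangle=0$, then $\hat Xv-u$ is orthogonal to $(V_\gamma)_*$ for some $u\in U$. It is also orthogonal to $G'_\gamma=(F''_\gamma)^\perp$, so it lies in $(G''_\gamma)^\perp=F'_\gamma$, contrary to the choice of $v$. Hence $\langle\hat Xv,w\rangle\neq0$ for some $w\in W$. For $\fso(V)$ and $\fsp(V)$ we may take $w$ isotropic. This needs comment only when $V_\gamma=(V_\gamma)_*$ and the form is symmetric, and then the form has infinite rank on $W$, so $W$ is spanned by isotropic vectors.

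The subalgebra $\fu\subset\fl_i$ generated by $\theta(U\otimes w)$ is finite dimensional and normalized by $\fn$. It consists of nilpotent operators: they map $V\to U\to0$ in the special linear case, and $V\to U+\C w\to\C w\to0$ in the other cases. Thus $\fn':=\fn+\fu$ is solvable and is spanned by nilpotent elements of a finite-dimensional semisimple subalgebra of $\fl$. Hence $\fn'\in\cN(\fl)$, and $Y:=\theta(v\otimes w)$ has the required property.

This shows that $\fp_-$ is parabolic. As it contains $[\fp_+,\fp_+]$, every subspace $\fp$ between $\fp_-$ and $\fp_+$ is a parabolic subalgebra of $\fg$ and an ideal of $\fp_+$.

Conversely, let $\fp$ be a subalgebra containing a Borel subalgebra $\fb$. Then $\fp\cap\fs_i$ is parabolic in $\fs_i$. For infinite-dimensional $\fs_i$ this follows from Lemmas \ref{lifts} (3) and \ref{borel}, while a finite-dimensional $\fs_i$ is a direct summand of $\fg$. By Theorem~\ref{known} (4), the subalgebras $\fq_i:=N_{\fs_i}(\fp\cap\fs_i)$ come from a taut system, and $\fl\subset\fp$. Since $\fp$ normalizes $\fp\cap\fs_i$, it normalizes $\fq_i$, so $\fp\subset\fp_+$. Finally $\fb$ normalizes $\fr$, whence $\fr\subset\fb$. By \eqref{pminus}, $\fp_-\subset\fp$. This proves (1).

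If $\fp_-\subset\fp\subset\fp_+$, then $(\fq_i)_-\subset\fp\cap\fs_i\subset\fq_i$, and so $\fq_i=N_{\fs_i}(\fp\cap\fs_i)$. This gives (2a) and the inclusion $N_\fg(\fp)\subset\fp_+$. Since $\fp$ is an ideal of $\fp_+$ containing $\fr$, (2b) follows with the help of Lemma~\ref{radical} (2). For (2c), let $X_{nil}\in[\fg,\fg]$ be the nilpotent part of $X\in\fp$. It normalizes every $\fq_i$ because $X$ does. Its component in $\fs_i$ is thus a nilpotent element of $\fq_i$, and lies in $(\fq_i)_-$. Hence $X_{nil}\in\fp_-$.
\end{proof}

The hypothesis holds for every finitary Lie algebra by \cite[Theorem 4.2]{DP}, and for every root-reductive Lie algebra by \cite{DiP1}.

Unlike in $\fgl_\infty$, one can have $\fp_-\neq\fp_+$ even though all quotients of the flags are finite dimensional. Let $\{v_k\}$ and $\{v_k^*\}$, $k\geq1$, be dual bases of $V$ and $V_*$, define $D$ by $Dv_k=kv_k$, and put $\fg:=\fsl(V,V_*)+\C D$. Let $\fF$ consist of the spaces $\Span\{v_1,\ldots,v_{2k}\}$, $k\geq0$, and let $\fG$ consist of their orthogonal complements. If $\fq$ is the stabilizer of this couple in $\fsl(V,V_*)$, then $\fq_-=\fq$ and $\fp_+=\fq+\C D$. By \eqref{pminus}, an element of $\fp_-$ acts as a scalar on almost all of the two-dimensional quotients of $\fF$. Hence $\fp_-=\fq$.

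\section{Parabolic subalgebras of non-finitary simple Lie algebras}

We call a Lie algebra \emph{diagonal} if it embeds into a locally finite associative algebra. For simple Lie algebras this agrees with the usual notion \cite{Ba1}. All finitary Lie algebras, and in particular all finite-dimensional ones, are diagonal.

A \emph{special linear chain} is a sequence of embeddings $\fk_1\subset\fk_2\subset\cdots$, where $\fk_j=\fsl(U_j)$ and $2\leq\dim U_j<\infty$. It is \emph{isotypic} if each $U_{j+1}$ is, as a $\fk_j$-module, a direct sum of copies of $U_j$. Our first lemma reduces the main result of this section to unions of such chains.

\begin{lemma}\label{subquotient}
A locally perfect Lie algebra $\fh$ is a quotient of a subalgebra of the union of a special linear chain. The same holds for a diagonal Lie algebra $\fh$, with an isotypic chain.
\end{lemma}

\begin{proof}
We choose an exhaustion $\fh=\bigcup\fh_j$, nonzero faithful finite-dimensional $\fh_j$-modules $W_j$, and functors $T_j$ such that $W_{j+1}$ is a subquotient of the $\fh_j$-module $T_j(W_j)$. Each $T_j$ is a finite direct sum of functors $U\mapsto U^{\otimes a}\otimes(U^*)^{\otimes b}$, one of which is the identity.

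If $\fh$ is diagonal, let $W_j$ be the unital associative algebra generated by $\fh_j$ in a fixed locally finite unital algebra containing $\fh$. Then $W_{j+1}$ is a quotient of a free $W_j$-module, so $T_j$ can be a sum of copies of the identity. If $\fh$ is locally perfect, take each $\fh_j$ perfect. Its radical acts nilpotently on finite-dimensional modules, so these are the rational modules of the simply connected algebraic group with Lie algebra $\fh_j$. Let $W_j$ be a faithful module of this group. Every finite-dimensional rational module is a subquotient of a sum of mixed tensor powers of $W_j$ \cite[\S3.5]{W}, so $T_j$ exists.

Put $U_1:=W_1\oplus\C$ and $U_{j+1}:=T_j(U_j)$. This defines a special linear chain with $\dim U_j>\dim W_j$. Suppose $W_j$ has been identified with a subquotient $U_j''/U_j'$ of the vector space $U_j$. Let $\fe_j$ consist of the elements of $\fsl(U_j)$ which preserve $U_j'$ and $U_j''$ and act on $W_j$ as elements of $\fh_j$. The homomorphism $\fe_j\to\fh_j$ is surjective, as the trace can be corrected outside $W_j$. Now $T_j(W_j)$, and hence $W_{j+1}$, is a subquotient of the $\fe_j$-module $U_{j+1}$. With this identification $\fe_j\subset\fe_{j+1}$, compatibly with the maps to $\fh$. Thus $\fh$ is a quotient of $\bigcup\fe_j$.
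\end{proof}

Given $\fk=\fsl(U)$ with $2\leq\dim U<\infty$, let $M$ be the direct sum of its fundamental modules, and put
$$d:=\dim M,\qquad\tilde U:=M\oplus\C^{d+1},\qquad\tilde\fk:=\fsl(\tilde U)\supset\fk,$$
where $\fk$ acts trivially on $\C^{d+1}$. For a dominant weight $\lambda=\sum\lambda_i\omega_i$, written in fundamental weights, set $|\lambda|:=\sum\lambda_i$. The simple $\tilde\fk$-module of highest weight $\lambda$ is denoted by $L(\lambda)$.

\begin{lemma}\label{branching}
If $\lambda\neq0$, then $L(\lambda)$ contains the $\fk$-modules $U$, $U^*$, and $\C$. Any given finite-dimensional $\fk$-module is contained in $L(\lambda)$ once $|\lambda|$ is large enough.
\end{lemma}

\begin{proof}
For $1\leq i\leq d$, the module $L(\omega_i)=\bigwedge^i\tilde U$ contains $(M\otimes\bigwedge^{i-1}\C^{d+1})\oplus\bigwedge^i\C^{d+1}$, and hence $M\oplus\C^2$. As $M$ is self-dual, the same holds for $d<i\leq2d$. Under the Cartan product, $\bigoplus_\lambda L(\lambda)$ is an integral domain on which $\tilde\fk$ acts by derivations. So every $L(\lambda)$ contains a nonzero $\fk$-invariant, and contains $M$ if $\lambda\neq0$.

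Let $\mu$ be a dominant weight of $\fk$, and suppose $\lambda_i\geq|\mu|$. Take $|\mu|$ highest weight vectors of $M\subset L(\omega_i)$ whose weights add up to $\mu$. Multiply them by a nonzero invariant of $L(\lambda-\lambda_i\omega_i)$ and by a monomial of degree $\lambda_i-|\mu|$ in two independent invariants of $L(\omega_i)$. These monomials are linearly independent, because binary forms split into linear factors. We obtain $\lambda_i-|\mu|+1$ independent highest weight vectors of weight $\mu$ in $L(\lambda)$. Since $\max_i\lambda_i\geq|\lambda|/2d$, the lemma follows.
\end{proof}

For the rest of this section, $\fs$ is an ideal of $\fg$ which is simple and not finitary. Choose the exhaustion of $\fg$ so that $\fg_1\cap\fs$ contains a copy of $\fsl_2$. For each $n$, choose a surjection $\pi_n\colon\fg_n\to\ft_n$ onto a simple Lie algebra which is nonzero on this copy. Then $\pi_n(\fs\cap\fg_n)=\ft_n$. Let $V_n$ be a natural module of $\ft_n$ if $\ft_n$ is classical, and the adjoint module otherwise. We regard $V_n$ as a $\fg_n$-module.

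The ultraproduct argument in the next lemma comes from the theory of locally finite groups, see \cite{Ha}. A similar rank criterion for diagonal Lie algebras appears in \cite[\S2]{BaR}.

\begin{lemma}\label{growth}
For every nonzero $X\in\fs$, the rank of $X$ on $V_n$ tends to infinity. Moreover, after passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(I)] The Lie algebra $\fs$ is diagonal, and for each finite-dimensional semisimple subalgebra of $\fs$ only finitely many isomorphism classes of simple modules occur in the $V_n$.
\item[(II)] For every nonzero $X\in\fs$ and every $m$, one has $X^mV_n\neq0$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\neq X\in\fs$, and let $E\subset\fs$ be a finite-dimensional subspace. As $\fs$ is simple, $E$ lies in the ideal $\ff_X$ generated by $X$ in some finite-dimensional subalgebra $\ff\subset\fs$. This ideal has a basis $X_1,\ldots,X_k$ of conjugates of $X$ under the group generated by $\exp(\ad\ff)$. If $\ff\subset\fg_n$, then each $X_i$ is conjugate to $X$ as an operator on $V_n$.

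Suppose the rank of $X$ is bounded on an infinite set of indices $n$. By the above, so is the rank of every element of $\fs$. Write $\fs=\fs_K\otimes_K\C$, where $K\subset\C$ is a countable subfield and the $K$-form $\fs_K$ contains a nonzero element of the chosen $\fsl_2$. Take a nonprincipal ultrafilter on the set of indices. The ultraproduct of the $V_n$ is a vector space over the ultrapower of $\C$, and $\fs_K$ acts on it nontrivially by operators of finite rank. The ultrapower is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$ over $K$. Extending scalars, we obtain a nontrivial, and hence faithful, complex representation of $\fs$ by operators of finite rank. By \cite{Ba2}, $\fs$ is finitary, a contradiction.

Suppose (II) fails, and pass to a subsequence on which $X^mV_n=0$ for some fixed $X\neq0$ and $m$. For each $E$, the elements $X_i^m$ annihilate $V_n$ for large $n$. By the Poincar\'e--Birkhoff--Witt theorem they generate an ideal of finite codimension in the enveloping algebra of $\ff_X$. Hence the image of the embedding $\fs\to\prod_n\End V_n/\bigoplus_n\End V_n$ generates a locally finite associative algebra. If $E$ is a semisimple subalgebra, it also follows that the simple $E$-submodules of the $V_n$ have bounded dimension. Thus (I) holds.
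\end{proof}

In particular, $\ft_n$ is classical for large $n$, and its rank tends to infinity. We come to the main construction.

\begin{prop}\label{construction}
Let $\fk=\bigcup\fk_j$ be the union of a special linear chain, assumed isotypic in case (I). Then some subalgebra $\fq\subset\fg$ admits a surjective homomorphism onto $\fk$ whose kernel is a parabolic subalgebra of $\fg$.
\end{prop}

\begin{proof}
We construct embeddings $\iota_j\colon\tilde\fk_j\to\fs$, finite-dimensional semisimple subalgebras $\fm_j\subset\fs$ commuting with $\iota_j(\tilde\fk_j)$, and solvable subalgebras $\fa_j\subset\fm_j$. Write $\fc_j:=\iota_j(\fk_j)$, and let $r(j)$ be the least $r$ such that $\fg_r(\fa_j)$ does not commute with $\fc_j$. It exists because $\fc_j\subset\fg_r(\fa_j)$ for large $r$. We require:
\begin{itemize}
\item[(a)] $\fm_j\subset\fm_{j+1}$, $\fa_j\subset\fa_{j+1}$, and $\iota_j(A)-\iota_{j+1}(A)\in\fm_{j+1}$ for all $A\in\fk_j$;
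\item[(b)] $\fg_{r(j)}(\fa_{j+1})\neq\fg_{r(j)}(\fa_j)$.
\end{itemize}
For large $n$, the Lie algebra $\tilde\fk_1$ embeds into $\ft_n$, which embeds into $\fs\cap\fg_n$ by Levi's theorem. This gives $\iota_1$, and we put $\fm_1=\fa_1=0$.

Suppose the $j$th step is complete. The conjugates of a coroot span $\fc_j$, so there are $X\in\fg_{r(j)}(\fa_j)$ and such a conjugate $H$ with $[X,H]\neq0$. For large $n\geq r(j)$, the subalgebra $\fg_n$ contains $\iota_j(\tilde\fk_j)\oplus\fm_j$, the quotient $\ft_n$ is classical, and $[X,H]\in\fs$ acts nontrivially on $V_n$.

We claim that, for large $n$, the $(\fc_j\oplus\fm_j)$-module $V_n$ contains the direct sum of six copies of
$$P:=\tilde U_{j+1}\otimes N$$
for some simple $\fm_j$-module $N$. Here $\fc_j\cong\fk_j$ acts on $\tilde U_{j+1}$ through $\fk_j\subset\fk_{j+1}\subset\tilde\fk_{j+1}$. To see this, decompose $V_n$ into simple $(\tilde\fk_j\oplus\fm_j)$-modules $L(\lambda)\otimes N$. In case (I) only finitely many types occur, while the ranks of nonzero elements of $\iota_j(\tilde\fk_j)$ tend to infinity. So for large $n$ some type with $\lambda\neq0$ has multiplicity at least $6\dim\tilde U_{j+1}\cdot e$, where $e$ is any prescribed number. In this case, in which the chain is isotypic, we make one change in the definition of $\tilde U_j$ for all $j$: we take $M:=U_j\oplus U_j^*$ instead of the sum of all fundamental modules. The first assertion of Lemma~\ref{branching} remains valid, as its proof uses only that $M$ is self-dual and contains $U_j$. The $\fk_j$-module $\tilde U_{j+1}$ is then a sum of copies of $U_j$, $U_j^*$, and $\C$, and the claim follows. In case (II), a root vector of $\tilde\fk_j$ has vanishing $(|\lambda|+1)$st power on $L(\lambda)$. So the largest $|\lambda|$ occurring in $V_n$ tends to infinity, and the claim follows from the second assertion of Lemma~\ref{branching}. Fix such an $n$.

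Next we split $V_n$ as a $(\fc_j\oplus\fm_j)$-module. If $\ft_n=\fsl(V_n)$, decompose it into simple modules. Otherwise, decompose it into mutually orthogonal nondegenerate submodules of length at most two. For a suitable sum $W$ of at most two of these summands, the compression of $[X,H]$ to $W$, that is, its diagonal block on $W$, is nonzero. Let $W'$ be the sum of the remaining summands. A simple module $S$ of multiplicity $\mu(S)\geq1$ in $P$ has multiplicity at least $6\mu(S)-4\geq2\mu(S)$ in $W'$.

If $\ft_n=\fsl(V_n)$, let $V''\subset W'$ be a copy of $P$. Otherwise, let $V''\subset W'$ be a nondegenerate submodule $P\oplus P^*$ with both summands isotropic. Such a submodule exists for the following reason. If $S$ is self-dual, its multiplicity space in $W'$ carries a nondegenerate symmetric or alternating form, and so contains two dual isotropic subspaces of dimension $\mu(S)$. If $S$ is not self-dual, the isotypic components of $S$ and $S^*$ are isotropic and dual to each other, with multiplicity at least $\mu(S)+\mu(S^*)$. In either case we obtain a decomposition of modules $V_n=V'\oplus V''$, orthogonal if there is a form, in which $V'$ is the sum of $W$ and a complement of $V''$ in $W'$.

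Choose a Levi subalgebra $\fl$ of $\fs\cap\fg_n$ containing $\fc_j\oplus\fm_j$, and identify $\ft_n$ with an ideal of $\fl$ by means of $\pi_n$. Define $\iota_{j+1}\colon\tilde\fk_{j+1}\to\ft_n$ by letting $\tilde\fk_{j+1}$ act on the first factor of $P$, dually on $P^*$ if it is present, and trivially on $V'$. Let $\fz$ be the centralizer of $\iota_{j+1}(\tilde\fk_{j+1})$ in $\fl$. It is reductive, so $\fm_{j+1}:=[\fz,\fz]$ is semisimple. As $\fm_j$ acts on the second factor of $P$, it lies in $\fz$, and hence in $\fm_{j+1}$. For $A\in\fk_j$, the element $\iota_j(A)-\iota_{j+1}(A)$ annihilates $V''$ and preserves $V'$, so it lies in $\fz$. It follows that $\iota_j-\iota_{j+1}$ is a homomorphism on $\fk_j$. Its image is perfect, and thus lies in $\fm_{j+1}$.

Let $\ft'\subset\ft_n\cap\fz$ be $\fsl(V')$, $\fso(V')$, or $\fsp(V')$, according to the type of $\ft_n$. Let $X'$ and $H'$ be the compressions of $X$ and $H$ to $V'$. Then $H'\in\ft'$ is semisimple with integer eigenvalues, and $[X',H']\neq0$ by the choice of $W$. Replacing $H$ by $-H$ if necessary, we may assume that $X'$ has a nonzero component in a negative eigenspace of $\ad H'$. Let $\fu$ be the sum of the positive eigenspaces of $\ad H'$ in $\ft'$. It is a subalgebra of nilpotent operators, and $\tr_{V_n}(XY)=\tr_{V'}(X'Y)\neq0$ for some $Y\in\fu$. Moreover $\fu=[H',\fu]\subset\fm_{j+1}$. The subalgebra $\fa_j$ normalizes $\fu$, since it preserves $V'$ and $V''$ and commutes with $H$. Hence $\fa_{j+1}:=\fa_j+\fu$ is solvable, and (a) holds. By \eqref{lie}, the functional $Z\mapsto\tr_{V_n}(ZY)$ vanishes on $\fg_{r(j)}(\fa_{j+1})$. It does not vanish at $X$, so (b) holds. This completes the construction.

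Let $\fq$ be the set of $Z\in\fg$ for which there exists $A\in\fk$ such that
$$[Z-\iota_j(A),\fc_j]=0\quad\text{for all large }j.$$
The element $A$ is unique, because $\fk_j$ has zero center. The set $\fq$ is a subalgebra and $Z\mapsto A$ is a homomorphism, since for large $j$ it is given by the projection $\fc_j\oplus\fz_\fg(\fc_j)\to\fc_j\cong\fk_j$. By (a), it sends $\iota_i(A)$ to $A$ for $A\in\fk_i$, so it is surjective. Its kernel is
$$\fp=\{Z\in\fg\colon[Z,\fc_j]=0\text{ for all large }j\}.$$

By (b), each value $r$ is taken by $r(j)$ at most $\dim\fg_r$ times. Hence $r(j)\to\infty$. Let $\fb$ be a Borel subalgebra of $\fg$ containing $\bigcup_j\fa_j$. Then $\fb\cap\fg_r\subset\fg_r(\fa_j)$ commutes with $\fc_j$ whenever $r(j)>r$. Therefore $\fb\subset\fp$.
\end{proof}

\begin{thm}\label{universal}
Let $\fs$ be an ideal of $\fg$ which is simple and not finitary. Let $\fh$ be any diagonal Lie algebra or, if $\fs$ is not diagonal, any locally perfect Lie algebra. Then $\fg$ has parabolic subalgebras $\fp\subset\fq$ such that $\fp$ is an ideal of $\fq$ and $\fq/\fp\cong\fh$. In particular, this holds for $\fh=\fs$.
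\end{thm}

\begin{proof}
If $\fs$ is not diagonal, we are in case (II). So by Lemma~\ref{subquotient}, $\fh\cong\fe/\fe'$ for subalgebras $\fe'\subset\fe$ of a Lie algebra $\fk$ to which Proposition~\ref{construction} applies. Take the preimages of $\fe'$ and $\fe$. The last assertion holds because $\fs$ is locally perfect.
\end{proof}

\section{Parabolic subalgebras of arbitrary locally finite Lie algebras}

We can now prove the main theorem. Its second condition says that each parabolic subalgebra is the joint kernel of a family of characters of its normalizer.

\begin{thm}\label{main}
Let $\fg$ be a locally finite complex Lie algebra of at most countable dimension. The following are equivalent:
\begin{enumerate}
\item the commutator subalgebra of $\fg/\fr_\fg$ is finitary;
\item $N_\fg(\fp)/\fp$ is abelian for every parabolic subalgebra $\fp$;
\item $N_\fg(\fp)=N_\fg(\fp')$ whenever $\fp$ and $\fp'$ are parabolic and $\fp$ is an ideal of $\fp'$.
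\end{enumerate}
When these conditions hold, the parabolic subalgebras of $\fg$ are those listed in Theorem~\ref{classification}.
\end{thm}

\begin{proof}
Assume (1), and let $\fp$, $\fp'$ be as in (3). Then $\fp_-\subset\fp'\subset N_\fg(\fp)=\fp_+$, so $N_\fg(\fp')=\fp_+$ by Theorem~\ref{classification}.

Assume (3). Taking $\fp'=\fp+\C X$ for $X\in N_\fg(\fp)$, we see that every line in $N_\fg(\fp)/\fp$ is an ideal. This gives (2).

Assume (2). We may suppose $\fr_\fg=0$. Let $\fri\subset[\fg,\fg]$ be an ideal of $\fg$, and put $\fj:=\fz_\fg(\fri)$. The ideals $\fri\cap\fj$ and $\fz_\fg(\fri+\fj)=\fj\cap\fz_\fg(\fj)$ are abelian, hence zero. By Theorem~\ref{ideals}, the ideal $\fri\oplus\fj$ is parabolic, so it contains $[\fg,\fg]$ by (2). Therefore $[\fg,\fg]=\fri\oplus(\fj\cap[\fg,\fg])$.

Thus every submodule of the $\fg$-module $[\fg,\fg]$ has a complement, and $[\fg,\fg]$ is a direct sum of minimal ideals of $\fg$. These are simple by Lemma~\ref{radical} (4), and finitary by (2) and Theorem~\ref{universal}. A countable direct sum of finitary Lie algebras is finitary, so (1) holds.
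\end{proof}

In particular, a union of finite-dimensional semisimple Lie algebras satisfies (2) if and only if it is finitary. Condition (2) can fail even when all simple ideals are finite dimensional. For instance, let $\fg$ consist of the eventually constant sequences in $\fsl_2$. The eventually zero sequences form a parabolic ideal with quotient $\fsl_2$.

For simple Lie algebras we obtain a sharper alternative.

\begin{cor}
Let $\fg$ be simple. The following are equivalent:
\begin{enumerate}
\item $\fg$ is not finitary;
\item $N_\fg(\fp)/\fp$ is nonabelian for some parabolic subalgebra $\fp$;
\item $\fg$ embeds into $N_\fg(\fp)/\fp$ for some parabolic subalgebra $\fp$;
\item every finite-dimensional Lie algebra is a quotient of a parabolic subalgebra.
\end{enumerate}
In this case the lattice of all subalgebras of $\fg$ is isomorphic to an interval in the poset of parabolic subalgebras. If $\fg$ is locally reductive, these conditions hold if and only if some parabolic subalgebra is not splittable.
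\end{cor}

\begin{proof}
By Theorem~\ref{universal}, (1) implies (3) and (4). It also implies the assertion about lattices, since every subalgebra containing a parabolic subalgebra is parabolic. Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{main}. Condition (4) fails if $\fg$ is finite dimensional. It fails for $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$ too, as simple quotients of their parabolic subalgebras are classical by Theorem~\ref{known}.

Let $\fg$ be locally reductive. If it is finitary, its parabolic subalgebras are splittable. Otherwise, choose parabolic subalgebras with $\fq/\fp\cong\fsl_3$. By Levi's theorem, applied to a finite-dimensional subalgebra of $\fq$ which maps onto $\fsl_3$, there is a subalgebra $\fl\cong\fsl_3$ complementary to $\fp$ in $\fq$. If both Jordan components of $X\in\fl$ are nonzero, then the parabolic subalgebra $\fp+\C X$ contains neither of them.
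\end{proof}

\end{document}
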